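# Complex Cross-Validation for Early-Stopped Gradient Descent: Leave-One-Out Accuracy from Few Training Runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a form of $K$-fold cross-validation in which the training folds receive complex weights built from the $K$-th roots of unity. These weights cancel the bias caused by holding out data. We prove that the resulting estimator tracks the prediction risk uniformly along the path of gradient descent (GD) or stochastic gradient descent (SGD). For bounded training time, its error is $n^{-1/2}$ up to logarithmic factors, which is optimal, and it costs polylogarithmically many training runs. For least squares, $O(\log n)$ runs suffice, whereas the same scheme with real weights needs order $\sqrt n$ runs. The theory covers nonconvex losses, including deep networks of fixed width, every batch size, and sub-Gaussian features with arbitrarily dependent coordinates. It assumes no model for the response. For convex losses, the training time may grow as a small power of $n$. We also obtain an oracle inequality for early stopping, and prediction intervals with training-conditional coverage.

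## 1 Introduction

Cross-validation (CV) trades computation for accuracy. $K$-fold CV needs only $K$ fits, but each fit sees a smaller sample. When the number of features is comparable to the sample size $n$, the resulting bias does not vanish (Rahnama Rad and Maleki, 2020). Leave-one-out CV (LOOCV) removes this bias at the price of $n$ fits.

The trade-off matters most in iterative training, where a risk estimate is needed at every iteration to decide when to stop. Patil, Wu and Tibshirani (2024) studied it for GD on least squares. They proved that generalized cross-validation, the usual cheap surrogate for LOOCV, is inconsistent along the GD path, while LOOCV is uniformly consistent. Their exact shortcut for LOOCV uses a spectral decomposition of the design. They left open the search for a practical method, and they did not treat SGD. The cheap estimators developed since then assume a model for the response, and features that are Gaussian or have independent entries. We therefore ask:

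> *Can the accuracy of LOOCV be attained along the training path, for general models and data, at the cost of a few training runs?*

We show that it can. In a CV run, the weight $w$ of a sample must vanish with some probability, so that the sample can serve for validation. To avoid bias, $w$ should also look like the constant $1$ to the algorithm. A real weight cannot do both, since $\mathbb E(w-1)^2\ge\mathbb P(w=0)$. A complex weight can. If $\zeta$ is a uniformly random $K$-th root of unity and $w=1-\zeta$, then

$$\mathbb P(w=0)=1/K,\qquad \mathbb E\,w^r=1\quad\text{for all }0\le r<K.$$

We call the resulting method *complex cross-validation*.

### 1.1 Summary of main results

1. **Bias of real weights.** With any real fold weights, CV from $Km$ runs can have bias $1/(4Km)$, even for one GD step on Gaussian least squares (Theorem 1).

2. **LOOCV beyond least squares.** LOOCV is uniformly accurate to nearly order $n^{-1/2}$ along GD and SGD paths, for smooth and possibly nonconvex losses (Theorem 2).

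3. **LOOCV accuracy from few runs.** This is our main result. For bounded training time, complex CV has the same accuracy with $O(\log n)$ runs for squared risk (Theorem 3), and with polylogarithmically many runs for analytic test losses (Theorem 4). The overhead depends on the total training time, and not on the number of steps. Stopping at the minimizer of complex CV is nearly as good as oracle stopping.

4. **Prediction intervals.** Complex CV recovers all $n$ leave-one-out predictions at once, which yields pathwise prediction intervals (Theorem 5).

### 1.2 Related work

The closest statistical results correct the fitted values using weights indexed by pairs of iterations and shared by all samples. Bellec and Tan (2024) obtained $\sqrt n$-consistency in this way for Gaussian linear models. Tan and Bellec (2024, 2026) extended the approach to proximal SGD and primal–dual methods. Han and Xu (2024) treated nonconvex losses, and Han and Imaizumi (2025) treated networks of finite width. Both papers assume single-index models and features with independent entries.

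The constants in these results depend on the number of iterations, so they do not reach small-batch SGD, which takes order $n$ steps per epoch. Han and Xu list online SGD as an open problem. On the other hand, several of these papers allow nonsmooth penalties, which we do not. Fan and Wang (2026) derive the limiting dynamics of multi-pass SGD. Lovig (2026) modifies GD so that training error tracks test error on Gaussian mixtures.

Approximate leave-one-out methods for minimizers are well developed (Rahnama Rad and Maleki, 2020; Bellec, 2026), and Nobel, LeJeune and Candès (2024) accelerate them by randomization. For iterates, Luo, Ren and Barber (2023) linearize each leave-one-out path around the full path. We use their linearization. Their method runs $n$ recursions and is designed for $p\ll n$. We prove that the linearization remains accurate in high dimensions, and we replace the $n$ recursions by a few. Burman (1989) gave a classical bias correction for $K$-fold CV.

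The closest algorithmic idea is due to Gunn (2026). He predicts the effect of deleting data from derivatives in random complex directions of the sample weights. Under an assumed decay of Taylor coefficients, he obtains accuracy $\varepsilon$ at the cost of about $\varepsilon^{-2}$ runs, which is about $n$ runs for $\varepsilon=n^{-1/2}$. Our individual predictions have the same Monte Carlo rate. The gain is that their errors cancel when the losses are averaged over samples, and that we prove the required stability from assumptions on the data. Complex noise has also been used to remove bias in measurement error models (Novick and Stefanski, 2002), and averaging over roots of unity is classical (Lyness and Moler, 1967).

## 2 Preliminaries

### 2.1 Early-stopped gradient descent

We observe i.i.d. samples $z_i=(A_i,y_i)$, $i\in[n]$, where $A_i\in\mathbb R^{d\times p}$ and $y_i$ lies in a Euclidean space. The training loss of $\theta\in\mathbb R^p$ on sample $i$ is $\ell(A_i\theta,y_i)$. A linear predictor has $d=1$ and $A_i=x_i^\top$. A network with first-layer weights $W$ and remaining weights $v$ has $\theta=(W,v)$ and $A_i\theta=(W^\top x_i,v)$. We keep $d$ fixed, while $p$ may grow with $n$. Derivatives of losses refer to their first argument.

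Training consists of $Q$ epochs and $N$ steps in total. Each epoch has a step size $\eta>0$ and processes disjoint batches of samples, one batch per step:

$$\theta_{k+1}=\theta_k-\sum_{j=1}^n a_{kj}A_j^\top\nabla\ell(A_j\theta_k,y_j).\tag{1}$$

Here $a_{kj}=\eta/n$ if $j$ is in the batch of step $k$, and $a_{kj}=0$ otherwise. One batch per epoch gives GD. Smaller batches, down to size one, give SGD with reshuffling. The schedule and $\theta_0$ are deterministic; if they are drawn independently of the data, we condition on them. The *training time* $T$ is the sum of the step sizes over all epochs, so $\sum_k a_{kj}\le T/n$ for every $j$.

Given a test loss $\psi$ and an independent sample $(A_0,y_0)$, our target is the conditional prediction risk

$$R(\theta_k)=\mathbb E\big[\psi(A_0\theta_k,y_0)\mid z_1,\dots,z_n\big],\qquad 0\le k\le N.$$

### 2.2 LOOCV and complex CV

Deleting sample $i$ means setting $a_{ki}=0$ for all $k$. Let $\theta_{k,-i}$ be the resulting iterate, and put

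$$u_{ki}=A_i\theta_{k,-i},\qquad \widehat R^{\rm loo}_k=\frac1n\sum_{i=1}^n\psi(u_{ki},y_i).$$

Write $g_{kj}=\nabla\ell(A_j\theta_k,y_j)$ and $H_{kj}=\nabla^2\ell(A_j\theta_k,y_j)$. For $\omega\in\mathbb C^n$, define $\delta_0(\omega)=0$ and

$$\delta_{k+1}(\omega)=\delta_k(\omega)-\sum_{j=1}^n a_{kj}A_j^\top\Big[(1-\omega_j)H_{kj}A_j\delta_k(\omega)-\omega_jg_{kj}\Big].\tag{2}$$

If $\ell$ is quadratic, $\theta_k+\delta_k(\omega)$ is exactly the iterate obtained by giving sample $j$ the weight $1-\omega_j$. In general, it is that iterate for the quadratic approximation of the losses along the full path. Let $\mathbf 1_i$ be the $i$-th standard basis vector. Then $\omega=\mathbf 1_i$ corresponds to deleting sample $i$.

Complex CV with $K$ folds and $m$ repetitions is the following procedure.

1. Draw $\xi_1,\dots,\xi_n$ independently and uniformly from the $K$-th roots of unity. The samples with $\xi_i=\zeta$ form fold $\zeta$.
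2. For each root $\zeta$, run (2) with $\omega=\xi/\zeta$. Fold $\zeta$ has weight zero in this run.
3. Repeat with independent label vectors $\xi^1,\dots,\xi^m$, and report

$$\hat u_{ki}=A_i\theta_k+\frac1m\sum_{r=1}^mA_i\,\delta_k(\xi^r/\xi^r_i),\qquad \widehat R^{\rm cx}_k=\operatorname{Re}\frac1n\sum_{i=1}^n\psi(\hat u_{ki},y_i).\tag{3}$$

In (3), $\psi$ is extended holomorphically. For example, squared error is $(y-u)^2$, not $|y-u|^2$. A term is set to zero if $\hat u_{ki}$ falls outside the domain of the extension.

A step of (2) is a Hessian–vector product and costs a constant multiple of a step of (1). The procedure therefore costs about $Km$ training runs, plus $m$ passes over the data for each iteration at which (3) is evaluated.

The mechanism is easiest to see for least squares.

**Proposition 1 (Exact unbiasedness).** *If $\ell$ and $\psi$ are quadratic and $K\ge2Q+1$, then for every data set the expectation of $\widehat R^{\rm cx}_k$ over the folds equals $\widehat R^{\rm loo}_k$.*

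*Proof.* Each sample is used at most $Q$ times, so $\delta_k(\omega)$ has degree at most $Q$ in each $\omega_j$. Hence $\psi(\hat u_{ki},y_i)$ has degree at most $2Q$ in each of the independent uniform roots $\xi^r_j/\xi^r_i$, $j\ne i$. Every nonconstant monomial has mean zero. The constant term is $\psi(u_{ki},y_i)$. ∎

## 3 Bias of real weights

Consider the same procedure with real weights. Labels $c_j$ are independent and uniform on $\mathbb Z/K\mathbb Z$. Run $c$ gives sample $j$ the weight $w(c_j-c)$, where $w$ is any real function with $w(0)=0$. Held-out predictions are averaged over $m$ repetitions. Call the resulting estimate $\widehat R^{w}_k$. Ordinary $K$-fold CV with random labels is a special case.

**Theorem 1 (Bias of real weights).** *Let $p=n\ge2$, $x_i\sim N(0,I_n)$ and $y_i=x_{i1}$. Take one GD step from zero with $\eta=1/2$, $\ell=(y-u)^2/2$ and $\psi=(y-u)^2$. For all $K$, $m$ and $w$,*

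$$\mathbb E\widehat R^{w}_1-\mathbb E R(\theta_1)\ge\frac1{4Km}.$$

Reaching accuracy $n^{-1/2}$ with real weights therefore takes order $\sqrt n$ runs. In the same example, complex CV with three folds has exactly the bias of LOOCV.

## 4 Consistency of complex CV

Fix a constant $\kappa\ge1$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

**Assumption A (Data).**

1. $\mathbb E\exp(|y|^2/\kappa^2)\le2$, and $\mathbb E\exp(|Av|^2/\kappa^2)\le2$ for every unit vector $v$.
2. $\mathbb P(\|A\|>\kappa\sqrt n)\le\kappa e^{-\sqrt n}$.

When $p=O(n)$, the second condition follows from the first by a net argument, after enlarging $\kappa$. We do not assume independent coordinates, an invertible covariance, or any relation between $A$ and $y$.

**Assumption B (Training).**

1. $N\le n^\kappa$, $|\theta_0|\le\kappa$, and all step sizes are at most $\kappa$.
2. A convex set $U\subseteq\mathbb R^d$ contains $A\theta$ for every possible $A$ and every iterate $\theta$ that the schedule can produce, with or without deletions.
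3. On $U$, we have $|\nabla\ell(u,y)|\le\kappa(1+|u|+|y|)$ and $\|\nabla^2\ell\|\le\kappa$, and $\nabla^2\ell$ is $\kappa$-Lipschitz in $u$.

**Assumption C (Test loss).** For $u,u'\in U$,

$$|\psi(u,y)|\le\kappa(1+|u|+|y|)^2,\qquad|\psi(u,y)-\psi(u',y)|\le\kappa(1+|u|+|u'|+|y|)^2|u-u'|.$$

We call $\psi$ *analytic* if $\psi(\cdot,y)$ extends holomorphically to $\{u\in\mathbb C^d:\operatorname{dist}(u,U)<1/\kappa\}$ and satisfies the first bound there. We call it *quadratic* if it is a polynomial of degree at most two in $u$ and satisfies that bound on $\mathbb C^d$.

These assumptions hold with $U=\mathbb R^d$ for the squared, logistic, multinomial and pseudo-Huber losses, all of which are analytic. They include the least squares setting of Patil et al. (2024). They also hold for tanh networks of any fixed depth and width, with bounded responses and bounded $T$ (Section S.7).

We say that we are in the *convex case* if $\nabla^2\ell\succeq0$ on $U$ and all step sizes are at most a constant $\eta_0(\kappa,d)$, specified in Lemma S.2. Define

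$$L=\begin{cases}(1+T)\log n&\text{in the convex case},\\ e^{T}\log n&\text{otherwise.}\end{cases}$$

All constants $c,c_0,C,C_1,n_0$ depend only on $(\kappa,d)$. Throughout this section we assume

$$n\ge n_0,\qquad L\le n^{c_0},\qquad K,m\le n,$$

where $c_0$ is small enough that every factor $L^C$ below is at most $n^{1/4}$. Thus $T$ may be a small power of $n$ in the convex case, and a small multiple of $\log n$ in general. For bounded $T$, the factor $L^C$ is polylogarithmic. "With high probability" means with probability at least $1-n^{-8}$.

We begin with the benchmark.

**Theorem 2 (Accuracy of LOOCV).** *Under Assumptions A–C, with high probability,*

$$\max_{k\le N}\big|\widehat R^{\rm loo}_k-R(\theta_k)\big|\le L^C/\sqrt n.$$

No estimator can improve on the order $n^{-1/2}$, since $R(\theta_0)$ is already an unknown population mean.

### 4.1 Squared risk

Let $\chi=0$ if $\ell$ is quadratic in $u$, and $\chi=1$ otherwise.

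**Theorem 3 (Squared risk consistency of complex CV).** *Suppose Assumptions A–C hold, $\psi$ is quadratic, and*

$$K\ge\min\{2Q+1,\ C_1(1+T)\log n\}.\tag{4}$$

*Then, for every $m\ge1$, with high probability,*

$$\max_{k\le N}\big|\widehat R^{\rm cx}_k-\widehat R^{\rm loo}_k\big|\le L^C\Big(\frac K{\sqrt{nm}}+\frac\chi{\sqrt n}\Big).\tag{5}$$

*In particular, with $m=1$ and the smallest $K$ allowed by (4), with high probability,*

$$\max_{k\le N}\big|\widehat R^{\rm cx}_k-R(\theta_k)\big|\le L^C/\sqrt n.\tag{6}$$

For least squares with bounded $T$, this gives the risk along $N$ steps of GD in $O(npN\log n)$ operations, with no matrix decomposition. For SGD with a fixed number of epochs, a fixed number of runs suffices. When $\chi=0$ and $T$ is bounded, a polylogarithmic $m$ makes complex CV agree with LOOCV to within $o(n^{-1/2})$.

### 4.2 General risk functionals

**Theorem 4 (Functional consistency of complex CV).** *Suppose Assumptions A–C hold, $\psi$ is analytic, and*

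$$K\ge C_1(1+T)\log^2n,\qquad m\ge L^{C_1}.$$

*Then (5) holds with high probability. With the smallest such $K$ and $m$, the number of runs is at most $L^C$, and (6) holds with high probability. On that event, any minimizer $\hat k$ of $\widehat R^{\rm cx}_k$ satisfies*

$$R(\theta_{\hat k})\le\min_{k\le N}R(\theta_k)+2L^C/\sqrt n.$$

The same stopping guarantee holds in Theorem 3. For nonsmooth functionals, we can use the individual predictions.

**Theorem 5 (Predictions and coverage).** *Suppose Assumptions A and B and condition (4) hold. With high probability,*

$$\max_{i,k}|\hat u_{ki}-u_{ki}|\le L^C/\sqrt m.$$

*Suppose also that $d=1$ and that $y$ is real, with conditional density given $A$ at most $\kappa$. Let $\mathcal I_k$ be the interval between the empirical $q_1$- and $q_2$-quantiles of $\{y_i-\operatorname{Re}\hat u_{ki}\}_{i\le n}$, where $0<q_1<q_2<1$. With high probability,*

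$$\max_{k\le N}\Big|\mathbb P\big(y_0-A_0\theta_k\in\mathcal I_k\mid z_1,\dots,z_n\big)-(q_2-q_1)\Big|\le L^C\big(m^{-1/2}+n^{-1/4}\big).$$

## 5 Discussion

### 5.1 Why complex weights work

Three properties combine.

First, the weights have the moments of the constant $1$. The noise in $\hat u_{ki}$ therefore creates almost no bias, even after it passes through a nonlinear analytic loss.

Second, the weights satisfy $|w|^2=2\operatorname{Re}w$. For a convex loss and a small step size, this makes each weighted gradient step nonexpansive, as in the real case (Hardt, Recht and Singer, 2016).

Third, relabeling one sample changes the other held-out predictions only slightly. Their noise therefore averages out at rate $n^{-1/2}$, although all $n$ predictions come from the same few runs.

### 5.2 Limitations

We have not optimized the powers of $L$, and we report no experiments, so the best practical choice of $K$ and $m$ is not settled here. Our theory needs a fixed first-layer width and a smooth loss, which excludes wide networks and ReLU activations. In the nonconvex case, it stops at training times of order $\log n$. Finally, Theorem 1 concerns reweighted folds. It does not rule out other real-valued methods, such as extrapolating scores across sample sizes.

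---

# Supplement

## Organization

Section S.1 proves Theorem 1. Section S.2 shows that one linear system, which governs every perturbation of the path, is stable. Section S.3 uses this to control deletions and complex runs. Sections S.4–S.6 prove Theorems 2–5. Section S.7 verifies the assumptions for networks.

## Notation and conventions

An event is *overwhelming* if its complement has probability at most $\exp(-c\log^4n)$. We write $X\prec b$ if $|X|\le L^Cb$ on an overwhelming event. All indices range over polynomially many values, so such bounds hold simultaneously over the indices. Note that $T\le L$. By Assumption A and Markov's inequality,

$$|y_i|\prec1,\qquad |A_iv|\prec|v|\quad\text{whenever }v\in\mathbb C^p\text{ is independent of }z_i.\tag{E.1}$$

For an array $e=(e_{kj})$ of vectors in $\mathbb C^d$, put $\|e\|_a^2=\sum_{k,j}a_{kj}|e_{kj}|^2$. If all entries have norm at most $b$, then $\|e\|_a\le b\sqrt T$. If in addition $e$ is supported on one sample, then $\|e\|_a\le b\sqrt{T/n}$. For a path $(v_k)$, we write $Av$ for the array $(A_jv_k)$. Transposes involve no conjugation. We set $\epsilon=1/(1+T)$.

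We write $\|\cdot\|_q$ for the $L^q$ norm and use two published inequalities, both for $q\ge2$. For real martingale differences $D_j$ (Rio, 2009),

$$\Big\|\sum_jD_j\Big\|_q^2\le(q-1)\sum_j\|D_j\|_q^2.\tag{E.2}$$

If $Z$ is a real function of independent variables, and $Z'_j$ is its value when the $j$-th variable is replaced by an independent copy, then (Boucheron et al., 2005, Theorem 2, with Jensen's inequality)

$$\|Z-\mathbb EZ\|_q\le C\sqrt q\,\Big\|\Big(\sum_j(Z-Z_j')^2\Big)^{1/2}\Big\|_q.\tag{E.3}$$

## S.1 Proof of Theorem 1

The averaged prediction for sample $i$ is $x_i^\top\bar\theta$, where $\bar\theta=(2n)^{-1}\sum_{j\ne i}\bar w_jx_jy_j$. The averaged weights $\bar w_j$ are i.i.d. and independent of the data.

Put $t=1-\mathbb E\bar w_j$ and $s^2=\mathbb E(\bar w_j-1)^2$. With $w$ denoting the weight in one repetition,

$$s^2=t^2+\operatorname{Var}(w)/m\ge\mathbb E(w-1)^2/m\ge1/(Km).$$

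Since $\mathbb E\,x_jy_j$ is the first basis vector and $\mathbb E|x_j|^2y_j^2=n+2$,

$$\begin{aligned}\mathbb E\widehat R^w_1&=1-\frac{n-1}n(1-t)+\frac{n-1}{4n^2}\Big[(n+2)(1-2t+s^2)+(n-2)(1-t)^2\Big]\\&=\frac12+\frac1{2n}+\frac{n-1}{4n^2}\Big[(n+2)s^2+(n-2)t^2\Big].\end{aligned}$$

The same calculation for the full sample gives $\mathbb ER(\theta_1)=\frac12+\frac1{4n}$. The claim follows from $(n-1)(n+2)\ge n^2$. ∎

## S.2 Stability of the linear system

Put $\bar A_j=A_j/\sqrt n$, and let $\bar A_I$ stack these matrices over $j\in I$. Suppose $I$ is divided into ordered batches. Let $G_I$ be the block matrix whose $(j,l)$ block is $\bar A_j\bar A_l^\top$ if the batch of $l$ precedes that of $j$, and zero otherwise.

**Lemma S.1 (Gram matrices).** *There are a constant $\sigma$ and an overwhelming event $\Omega$ on which $\|\bar A_{[n]}\|\le\sigma$ and*

$$\|G_I\|\le\sigma\big((|I|+\sqrt n)/n\big)^{1/2}$$

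*for every union $I$ of consecutive batches within an epoch.*

*Proof.* Fix $b>0$ and an ordered set $I$. Obtain $\widetilde G_I$ from $G_I$ by setting block row $j$ to zero whenever the stack of the $\bar A_l$ from earlier batches of $I$ has norm greater than $b$. For fixed unit vectors $u,v\in\mathbb R^{d|I|}$,

$$u^\top\widetilde G_Iv=n^{-1/2}\sum_{j\in I}u_j^\top A_j\beta_j,$$

where $|\beta_j|\le b$ and $\beta_j$ depends only on earlier samples.

Reveal the samples in order. Given the past, the $j$-th term has mean at most $Cb|u_j|$ in absolute value, and is sub-Gaussian with parameter $Cb|u_j|$. Hence $|u^\top\widetilde G_Iv|\le Cb(\sqrt{|I|}+x)/\sqrt n$ with probability at least $1-2e^{-x^2}$. A union bound over two $1/4$-nets, each of size at most $9^{d|I|}$, gives

$$\|\widetilde G_I\|\le C_0b\big((|I|+\sqrt n)/n\big)^{1/2}\tag{E.4}$$

with probability at least $1-2e^{-\sqrt n}$. The constant $C_0$ does not depend on $b$.

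Take $b=\kappa+4C_0$. Apply (E.4) to $[n]$, divided into singletons, on the overwhelming event that $\max_j\|\bar A_j\|\le\kappa$. If $\|\bar A_{[j-1]}\|\le b$, then the first $j$ block rows are not truncated. Splitting $\bar A_{[j]}\bar A_{[j]}^\top$ into its diagonal and two triangular parts gives

$$\|\bar A_{[j]}\|^2\le\kappa^2+4C_0b\le b^2.$$

By induction, $\|\bar A_{[n]}\|\le b$. Then $\widetilde G_I=G_I$ for every $I$. A union bound in (E.4) over at most $N^2$ sets finishes the proof. ∎

We now consider the system

$$v_{k+1}=v_k-\sum_ja_{kj}A_j^\top\big(D_{kj}A_jv_k+e_{kj}\big),\tag{E.5}$$

with *multipliers* $D$ and *forcing* $e$. The multipliers are *admissible* if $D_{kj}=w_jM_{kj}$, where:

- $w_j\in\mathbb C$ satisfies $|w_j-1|\le1+\epsilon$;
- $M_{kj}$ is real and symmetric, with $\|M_{kj}\|\le\kappa$;
- $M_{kj}\succeq0$ in the convex case.

Let $\Phi(k,t)$ be the matrix that maps $v_t$ to $v_k$ when $e=0$. If $v_0=0$, then

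$$v_k=-\sum_{t<k}\sum_ja_{tj}\Phi(k,t+1)A_j^\top e_{tj}.\tag{E.6}$$

**Lemma S.2 (Stability).** *Let $\eta_0=1/(\kappa\sigma^2)$. There is $\Lambda\le L^C$ such that, on $\Omega$, the following hold for all admissible multipliers.*

*(a) $\|\Phi(k,t)\|\le\Lambda$.*

*(b) If $v_0=0$, then $\max_k|v_k|+\|Av\|_a\le\Lambda\|e\|_a$.*

*(c) For $b\in\mathbb C^p$ and $k\le N$, the array $\lambda_{tj}=A_j\Phi(k,t+1)^\top b\,\mathbb 1\{t<k\}$ satisfies $\|\lambda\|_a\le\Lambda|b|$.*

*Proof.* Start the system at any step. For a small constant $\tau$, greedily group the remaining batches of each epoch into blocks, each of which is a single batch or has at most $\tau n$ samples. There are at most $2/\tau+1$ blocks per epoch. A single batch has $G_I=0$. By Lemma S.1, we can therefore choose $\tau$ so that $3\kappa\eta\|G_I\|\le1/2$ for every block $I$.

Consider one block, with step size $\eta$ and initial state $v$. For $j\in I$, let $k(j)$ be the step that uses sample $j$. Put

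$$o_j=\bar A_jv_{k(j)},\qquad\bar e_j=e_{k(j)j}/\sqrt n,\qquad f_j=D_{k(j)j}o_j+\bar e_j.$$

Then $o=\bar A_Iv-\eta G_If$. Since $\|D_{kj}\|\le3\kappa$, we obtain

$$|f|\le6\kappa\sigma|v|+2|\bar e|,\qquad|o|\le C(|v|+|\bar e|).\tag{E.7}$$

Every state $v'$ reached in the block differs from $v$ by at most $\eta\sigma|f|$. Hence

$$|v'|\le(1+C\gamma\eta)|v|+C\eta|\bar e|\tag{E.8}$$

with $\gamma=1$.

In the convex case, (E.8) holds with $\gamma=\epsilon$. To see this, suppose first that $e=0$ and $|w_j-1|\le1$, so that $|w_j|^2\le2\operatorname{Re}w_j$. Using $|Mo|^2\le\kappa\,o^*Mo$, one step gives

$$|v_{k+1}|^2\le|v_k|^2-\eta\sum_{j\in\text{batch}}\big(2\operatorname{Re}w_j-\eta\kappa\sigma^2|w_j|^2\big)\,o_j^*M_{kj}o_j\le|v_k|^2.$$

For general admissible $w_j$, choose $w_j^\circ$ with $|w_j^\circ-1|\le1$ and $|w_j-w_j^\circ|\le\epsilon$. Regard $(w_j-w_j^\circ)M_{kj}A_jv_k$ as extra forcing, whose normalized size over the block is at most $\epsilon\kappa|o|$. By linearity, $v'$ is the sum of an unforced solution, of norm at most $|v|$, and a forced solution started from zero. By (E.8) with $\gamma=1$, the latter has norm at most $C\eta(|\bar e|+\epsilon\kappa|o|)$. Now (E.7) gives (E.8) with $\gamma=\epsilon$.

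Summing over blocks, we have $\sum\eta\le CT$ and $\sum\eta|\bar e|^2\le\|e\|_a^2$. Iterating (E.8) and applying Cauchy–Schwarz gives

$$\max_k|v_k|\le e^{C\gamma T}\big(|v_{\rm start}|+C\sqrt T\|e\|_a\big).$$

Also, (E.7) gives $\|Av\|_a^2=\sum\eta|o|^2\le C(T\max_k|v_k|^2+\|e\|_a^2)$. In both cases $e^{C\gamma T}\le L^C$, which proves (a) and (b).

For (c), take $e$ to be the complex conjugate of $\lambda$. By (E.6) and (b), $\|\lambda\|_a^2=|b^\top v_k|\le\Lambda|b|\,\|\lambda\|_a$. ∎

## S.3 Deletions and complex runs

Hessians of $\ell$ averaged along segments in $U$ are admissible multipliers. Deleting samples produces another schedule that satisfies Assumption B, so the next lemma also applies to such schedules.

**Lemma S.3 (Basic bounds).** *The quantities $|\theta_k|$, $|\theta_{k,-i}|$, $|u_{ki}|$, $|A_i\theta_k|$ and $|g_{ki}|$ are all $\prec1$. Moreover, $|\theta_k-\theta_{k,-i}|\prec n^{-1/2}$.*

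*Proof.* The path $\theta_k-\theta_0$ solves (E.5) with averaged Hessians and forcing $\nabla\ell(A_j\theta_0,y_j)$. This forcing is $\prec1$ by (E.1). Lemma S.2 gives $|\theta_k|\prec1$, and likewise $|\theta_{k,-i}|\prec1$. Since $\theta_{k,-i}$ is independent of $z_i$, (E.1) gives $|u_{ki}|\prec1$.

The path $\theta_k-\theta_{k,-i}$ solves (E.5) with averaged Hessians and the forcing $e_{ki}=\nabla\ell(u_{ki},y_i)$, supported on sample $i$. It is therefore $\prec n^{-1/2}$. Since $\|A_i\|\le\sigma\sqrt n$, the remaining bounds follow. ∎

For $j\ne i$, let $g^{(i)}_{kj}$ and $H^{(i)}_{kj}$ be the gradient and Hessian of $\ell(\cdot,y_j)$ at $A_j\theta_{k,-i}$. Set both to zero for $j=i$. These arrays are independent of $z_i$. The next proof is a leave-one-out argument in the style of El Karoui (2018), carried out along the path.

**Lemma S.4 (Linearization).** *We have*

$$\max_{j\ne i}|A_j(\theta_k-\theta_{k,-i})|\prec n^{-1/2},\qquad|\theta_{k,-i}-\theta_k-\delta_k(\mathbf 1_i)|\prec\chi/n.$$

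*Proof.* Fix $i$ and put $v_k=\theta_k-\theta_{k,-i}$. This path solves (E.5) with multipliers $H^{(i)}$. The forcing on sample $i$ is $g_{ki}$. For $j\ne i$, it is a Taylor remainder satisfying $|e_{kj}|\le\kappa|A_jv_k|^2$. Write $v=v^1+v^2$ for the responses to these two parts of the forcing.

Let $\Phi^{(i)}$ be the propagator for $H^{(i)}$. For $j\ne i$, the rows of $A_j\Phi^{(i)}(k,t+1)$ are independent of $z_i$ and have norm $\prec\sqrt n$. By (E.1), $\|A_j\Phi^{(i)}(k,t+1)A_i^\top\|\prec\sqrt n$. Hence (E.6) and $\sum_ta_{ti}\le T/n$ give

$$\max_{j\ne i}|A_jv^1_k|\prec n^{-1/2}.\tag{E.9}$$

Define

$$x_k=\Big(\sum_{t<k}\sum_{j\ne i}a_{tj}|A_jv_t|^4\Big)^{1/2}.$$

The states $v^2_t$ with $t\le k$ depend only on the forcing before step $k$. Applying Lemma S.2(b) to that part of the forcing gives

$$\max_{t\le k}|v_t^2|+\Big(\sum_{t\le k}\sum_ja_{tj}|A_jv^2_t|^2\Big)^{1/2}\le\Lambda\kappa x_k.$$

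Since $|A_jv^2_t|\le\sigma\sqrt n\,|v^2_t|$, it follows that

$$\Big(\sum_{t\le k}\sum_ja_{tj}|A_jv^2_t|^4\Big)^{1/2}\le\sigma\sqrt n\,(\Lambda\kappa x_k)^2.$$

Together with (E.9), this shows that on an overwhelming event, for all $k$,

$$x_{k+1}\le\alpha+2\sigma\kappa^2\Lambda^2\sqrt n\,x_k^2,\qquad\alpha=L^C/n.$$

For small enough $c_0$, we have $8\sigma\kappa^2\Lambda^2\sqrt n\,\alpha\le1$. Since $x_0=0$, induction gives $x_k\le2\alpha$ for all $k$. Thus $|v^2_k|\prec1/n$ and $|A_jv^2_k|\prec n^{-1/2}$, which proves the first claim.

The path $\theta_{k,-i}-\theta_k-\delta_k(\mathbf 1_i)$ solves (E.5) with multipliers $H_{kj}\mathbb 1\{j\ne i\}$. Its forcing vanishes on sample $i$. For $j\ne i$, the forcing is a Taylor remainder of size at most $\chi\kappa|A_jv_k|^2$. So the path has norm at most $\chi\Lambda\kappa x_N\prec\chi/n$. ∎

**Lemma S.5 (Complex runs).**

*(a) On an overwhelming event, $|A_i\delta_k(\omega)|\le n$ for all $i,k$ and all $\omega$ with $\max_j|\omega_j|\le1+\epsilon$.*

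*(b) For each fixed $\omega$ with $\max_j|\omega_j|\le1$, we have $\max_{i,k}|A_i\delta_k(\omega)|\prec1$. The constants do not depend on $\omega$.*

*Proof.* Recursion (2) is (E.5) with admissible multipliers $(1-\omega_j)H_{kj}$ and forcing $-\omega_jg_{kj}$. So $|\delta_k(\omega)|\le2\Lambda\|g\|_a\prec1$, which gives (a).

For (b), let $\delta^{(i)}$ solve (2) with $(g^{(i)},H^{(i)})$ in place of $(g,H)$. Lemmas S.2 and S.3 give $|\delta_k^{(i)}|+\|A\delta^{(i)}\|_a\prec1$. This path is independent of $z_i$, so $|A_i\delta_k^{(i)}|\prec1$ by (E.1).

The difference $\delta-\delta^{(i)}$ solves (E.5) with multipliers $(1-\omega_j)H_{kj}$ and forcing

$$e_{kj}=(1-\omega_j)\big(H_{kj}-H^{(i)}_{kj}\big)A_j\delta^{(i)}_k-\omega_j\big(g_{kj}-g^{(i)}_{kj}\big).$$

For $j\ne i$, Lemma S.4 gives $|e_{kj}|\prec n^{-1/2}(1+|A_j\delta^{(i)}_k|)$. Also, $|e_{ki}|\prec1$. Hence $\|e\|_a\prec n^{-1/2}$, and so $|A_i(\delta_k-\delta_k^{(i)})|\prec1$. ∎

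## S.4 Proof of Theorem 2

The following lemma is a moment form of an inequality of Bousquet, Klochkov and Zhivotovskiy (2020); see also Yuan and Li (2023). We include their argument for completeness.

**Lemma S.6.** *Let $h_1,\dots,h_n$ be real functions of independent variables $z_1,\dots,z_n$, and let $q\ge2$. Suppose that $\mathbb E[h_i\mid(z_j)_{j\ne i}]=0$ and $\|h_i\|_q\le M$. Suppose also that resampling $z_j$, for $j\ne i$, changes $h_i$ by at most $b$ in $L^q$. Then*

$$\Big\|\sum_ih_i\Big\|_q\le C\big(M\sqrt{qn}+bqn\log n\big).$$

*Proof.* Pad with zeros so that $n=2^J$. Let $h_i^l$ be the conditional expectation of $h_i$ given $z_i$ and all variables outside the dyadic block of size $2^l$ containing $i$. Thus $h_i^0=h_i$. The variables $h_i^J$ are independent and centered, so (E.2) bounds the norm of their sum by $M\sqrt{qn}$.

Each $h_i^l-h_i^{l+1}$ is a sum of $2^l$ martingale differences of norm at most $b$. By (E.2), its norm is at most $b\sqrt{q2^l}$. Within one block of size $2^l$, these variables are independent and centered given the variables outside the block. By (E.2) again, their sum has norm at most $bq2^l$. Summing over the $n2^{-l}$ blocks and the $J$ levels proves the claim. ∎

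Fix $k$ and let $q=(\kappa+12)\log n$. Put $\bar\theta_i=\theta_{k,-i}$ if $|\theta_{k,-i}|\le n$, and $\bar\theta_i=\theta_0$ otherwise. By Lemma S.3, the first alternative holds for all $i$ on an overwhelming event. Define

$$h_i=\psi(A_i\bar\theta_i,y_i)-R(\bar\theta_i).$$

This has mean zero given the other samples.

Let $\bar\theta_i'$ be the value of $\bar\theta_i$ after resampling $z_j$, where $j\ne i$. Compare both with the iterate that deletes $i$ and $j$. Lemma S.3 then gives $|\bar\theta_i-\bar\theta_i'|\prec n^{-1/2}$. Both vectors are independent of $z_i$. By Assumptions A and C and Hölder's inequality, Lemma S.6 applies with

$$M=Cq\big\|(1+|\bar\theta_i|)^2\big\|_q,\qquad b=Cq^{3/2}\max_{j\ne i}\big\|(1+|\bar\theta_i|+|\bar\theta_i'|)^2\,|\bar\theta_i-\bar\theta_i'|\big\|_q.$$

The exceptional events contribute at most $n^C\exp(-c\log^4n/q)\le1/n$ to these norms. Hence $M\le L^C$ and $b\le L^C/\sqrt n$, and so $\|n^{-1}\sum_ih_i\|_q\le L^C/\sqrt n$. By Markov's inequality, $|n^{-1}\sum_ih_i|$ exceeds $e$ times this bound with probability at most $e^{-q}$.

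Finally, Assumptions A and C and Lemma S.3 give $|R(\theta_{k,-i})-R(\theta_k)|\prec n^{-1/2}$. A union bound over $k$ proves the theorem, with failure probability at most $n^{-10}$. ∎

## S.5 Proofs of Theorems 3 and 4

**Lemma S.7 (Averaging over roots of unity).** *Let $F$ be a polynomial in $\nu$ variables with $|F|\le M$ on the polydisc of radius $1+\epsilon$. Let $\omega$ have independent coordinates, uniform on the $K$-th roots of unity. If $\epsilon K\ge2$, then*

$$|\mathbb EF(\omega)-F(0)|\le2\nu Me^{-\epsilon K/2}.$$

*If $F$ has degree less than $K$ in each variable, then $\mathbb EF(\omega)=F(0)$ for any such $K$.*

*Proof.* In one variable, $\mathbb EF(\omega)-F(0)$ is the sum of the coefficients of degrees $K,2K,\dots$. By Cauchy's estimate, the coefficient of degree $r$ is at most $M(1+\epsilon)^{-r}\le Me^{-\epsilon r/2}$ in modulus. Sum this series. For several variables, replace the coordinates by zero one at a time. ∎

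We now condition on the data. By Lemma S.5(b), Fubini's theorem and Markov's inequality, we can fix the data in an overwhelming event with the following two properties.

- The conclusions of Lemmas S.1–S.4 and S.5(a) hold, and $\max_i|y_i|\le L^C$.
- With overwhelming probability over the folds,

$$\max_{i,t,r,\zeta}|A_i\delta_t(\xi^r/\zeta)|\le L^C.\tag{E.10}$$

For the second property we used that each $\xi^r/\zeta$ is a vector of independent uniform roots. For the rest of this section, probabilities and $\prec$ refer to the folds. We fix $k$ and write $u_i,\hat u_i$ for $u_{ki},\hat u_{ki}$.

Put $u_i^\circ=A_i(\theta_k+\delta_k(\mathbf 1_i))$. Lemma S.4 gives $|u_i^\circ-u_i|\prec\chi/\sqrt n$. The vector $\hat u_i$ is a polynomial in the $m(n-1)$ independent uniform roots $\xi_j^r/\xi_i^r$, $j\ne i$. It has degree at most $Q$ in each of them, and its value at the origin is $u_i^\circ$. By Lemmas S.3 and S.5(a), it stays within $2n$ of $u_i$ on the polydisc of radius $1+\epsilon$.

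### Step 1: Individual predictions

Under (4) with $C_1$ large, Lemma S.7 gives $|\mathbb E\hat u_i-u_i^\circ|\le1/n$.

The vector $\hat u_i-u_i$ is an average of $m$ i.i.d. terms. Each has norm at most $2n$, and is $\prec1$ by (E.10). Truncating the terms at $L^C$ changes their mean by at most $1/n$. Apply Hoeffding's inequality to the real and imaginary parts of each coordinate, at deviation $L^C\log^2n/\sqrt m$. Since $m\le n$, we obtain

$$|\hat u_i-u_i|\prec m^{-1/2}.\tag{E.11}$$

The exponent of $L$ in (E.11) does not depend on $C_1$.

### Step 2: Polynomial approximation

We choose a polynomial $P_i$ of degree at most $s$, and a ball $\mathcal B_i\subset\mathbb C^d$ centered at $u_i$, with these properties:

1. $\mathcal B_i$ contains $u_i^\circ$, and contains $\hat u_i$ with overwhelming probability.
2. On $\mathcal B_i$, we have $|P_i-\psi(\cdot,y_i)|\le1/n$, and the first two derivatives of $P_i$ are bounded by $L^C$.
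3. $P_i(u_i)=\psi(u_i,y_i)$, and $|P_i|\le n^{Cs}$ within distance $2n$ of $u_i$.

For Theorem 3, take $P_i=\psi(\cdot,y_i)$, $s=2$, and a ball of radius $L^C$.

For Theorem 4, let $\rho=1/\kappa$ and $s=\lceil2\log_2n\rceil$. Let $P_i$ be the Taylor polynomial of degree $s$ of $\psi(\cdot,y_i)$ at $u_i\in U$, and let $\mathcal B_i$ have radius $\rho/4$. Property 1 follows from (E.11) when $C_1$ is large.

To check the other two properties, note that $|\psi(\cdot,y_i)|\le L^C$ on the open ball of radius $\rho$. By Cauchy's estimate along complex lines, the Taylor term of degree $r$ at $u_i+v$ is at most $L^C(|v|/\rho)^r$. This gives property 3. On the ball of radius $\rho/2$, it also gives $|P_i|\le2L^C$ and a remainder of at most $L^C2^{-s}\le1/n$. Cauchy's estimate then bounds the derivatives on $\mathcal B_i$.

Define

$$Z=\operatorname{Re}\frac1n\sum_iP_i(\hat u_i).$$

Then $|\widehat R^{\rm cx}_k-Z|\le1/n$ with overwhelming probability, and always $|Z|\le n^{Cs}$.

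### Step 3: Bias

Apply Lemma S.7 to $P_i(\hat u_i)$, with $M=n^{Cs}$ and $\nu\le n^2$. In both theorems, the condition on $K$ with $C_1$ large gives

$$|\mathbb EP_i(\hat u_i)-P_i(u_i^\circ)|\le1/n.$$

If $\psi$ is quadratic and $K\ge2Q+1$, the difference is exactly zero. Properties 1–3 give $|P_i(u_i^\circ)-\psi(u_i,y_i)|\prec\chi/\sqrt n$. Therefore

$$|\mathbb EZ-\widehat R^{\rm loo}_k|\prec\frac1n+\frac\chi{\sqrt n}.\tag{E.12}$$

### Step 4: Fluctuations

Let $Z'_{rj}$ be the value of $Z$ after resampling the label $\xi_j^r$. We work on the overwhelming event that (E.10) holds and $\hat u_i\in\mathcal B_i$ for all $i$, both for the original labels and for all $nm$ resampled versions.

Fix $r$. Write $\xi=\xi^r$, and let $\xi'$ be its version with label $j$ resampled. For each root $\zeta$, the path $\delta_t(\xi'/\zeta)-\delta_t(\xi/\zeta)$ solves (E.5) with multipliers $(1-\xi_l/\zeta)H_{tl}$, $l\in[n]$. These multipliers do not depend on which label is resampled. The forcing is supported on sample $j$ and equals

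$$e_{tj}=-\frac{\xi_j'-\xi_j}{\zeta}\big(H_{tj}A_j\delta_t(\xi'/\zeta)+g_{tj}\big)\prec1.$$

Let $\Delta_{\zeta j}$ be the value of this path at step $k$. By Lemma S.2(b), $|\Delta_{\zeta j}|\prec n^{-1/2}$. Hence $\sum_i|A_i\Delta_{\zeta j}|^2\le\sigma^2n|\Delta_{\zeta j}|^2\prec1$.

For $i\ne j$, resampling changes $\hat u_i$ by $A_i\Delta_{\xi_i,j}/m$. For $i=j$, both this expression and the actual change are $\prec1/m$. Put

$$b_\zeta=\sum_{i:\,\xi_i=\zeta}A_i^\top\nabla P_i(\hat u_i).$$

This vector does not depend on $j$, and Lemma S.1 gives $|b_\zeta|\prec n$. A second-order Taylor expansion on the balls $\mathcal B_i$ yields

$$|Z'_{rj}-Z|\prec\frac1{nm}\sum_\zeta|b_\zeta^\top\Delta_{\zeta j}|+\frac K{nm}.\tag{E.13}$$

Let $\lambda$ be the array of Lemma S.2(c) for $b=b_\zeta$ and the multipliers above. By (E.6) and Cauchy–Schwarz,

$$\sum_j|b_\zeta^\top\Delta_{\zeta j}|^2\prec\sum_j\Big(\sum_ta_{tj}|\lambda_{tj}|\Big)^2\le\frac Tn\|\lambda\|_a^2\prec n.$$

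Squaring (E.13) and summing over $j$ and $r$, we obtain

$$V:=\sum_{r,j}(Z'_{rj}-Z)^2\prec\frac{K^2}{nm}.$$

Off the overwhelming event, $V\le\exp(C\log^2n)$. For $q=(\kappa+12)\log n$, that event contributes at most $\exp(C\log^2n-c\log^4n/q)\le1/n$ to $\|\sqrt V\|_q$. So (E.3) gives

$$\|Z-\mathbb EZ\|_q\le L^CK/\sqrt{nm}.$$

Apply Markov's inequality and take a union bound over $k$. Together with Step 2, (E.12) and $1/n\le K/\sqrt{nm}$, this proves (5), with failure probability at most $n^{-10}$.

Adding the bound of Theorem 2 gives (6), since the smallest permitted $K$ and $m$ are at most $L^C$. Applying (6) at $\hat k$ and at a minimizer of the risk gives the stopping guarantee. ∎

## S.6 Proof of Theorem 5

The first claim is (E.11), whose proof did not use $\psi$.

For the second, let $F_k$ be the conditional distribution function of $y_0-A_0\theta_k$. It is $\kappa$-Lipschitz. Put $h=n^{-1/4}$. For $x\in h\mathbb Z\cap[-n,n]$, let $\varphi_x$ equal $1$ on $(-\infty,x]$ and $0$ on $[x+h,\infty)$, and be linear in between. The loss $h\varphi_x(y-u)$ satisfies Assumption C. Apply Theorem 2 to these at most $3n^{5/4}$ losses, each with failure probability at most $n^{-10}$.

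Let $\widehat F^{\rm loo}_k$ be the empirical distribution function of the residuals $y_i-u_{ki}$. We obtain

$$\widehat F^{\rm loo}_k(x)\le F_k(x+h)+L^Ch,\qquad\widehat F^{\rm loo}_k(x+h)\ge F_k(x)-L^Ch$$

at every grid point. By Chebyshev's inequality and Lemma S.3, $F_k$ puts mass $\prec n^{-2}$ outside $[-n/2,n/2]$. Monotonicity and the Lipschitz property then give $\sup_x|\widehat F^{\rm loo}_k(x)-F_k(x)|\le L^Ch$.

By (E.11), replacing $u_{ki}$ with $\operatorname{Re}\hat u_{ki}$ moves each residual by $\prec m^{-1/2}$. The new empirical distribution function is therefore uniformly within $L^C(m^{-1/2}+h)$ of $F_k$. Since $F_k$ is continuous, its value at the empirical $q$-quantile is within the same distance of $q$. Apply this at $q_1$ and $q_2$. ∎

## S.7 Verification for neural networks

Consider a tanh network of fixed depth and width, with a linear output layer and squared or logistic loss. Suppose that $y$, $T$ and $|\theta_0|$ are bounded, that $N$ is at most polynomial in $n$, and that $(x^\top,y)$ satisfies Assumption A. The map $A\theta=(W^\top x,v)$ then satisfies Assumption A as well.

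The hidden activations are bounded. So the gradient of one sample's loss with respect to the output layer is at most $C$ times one plus the norm of that layer. Since $\sum_{k,j}a_{kj}\le T$, the discrete Grönwall inequality bounds the output layer along the path.

For each other layer above the first, the gradient is bounded by a polynomial in the norms of the layers above it. Downward induction therefore gives $|v_k|\le r$ for a constant $r$, whatever the data and whichever samples are deleted. We take $U=\{(s,v):|v|\le r\}$, where $s$ ranges over all first-layer preactivations.

The function $\tanh$ and its derivative are holomorphic and bounded on the strip $|\operatorname{Im}z|\le1$. On a small enough complex neighborhood of $U$, all preactivations stay in this strip and the output has a small imaginary part. The loss is holomorphic and bounded there, and Cauchy's estimates bound its derivatives on $U$. Hence Assumptions B and C hold, with $\psi=\ell$ analytic, for a large enough constant $\kappa$. ∎
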